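\documentclass[a4paper,11pt]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Jac}[2]{\operatorname{Jac}({#2|}_{#1})}
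\newcommand{\bigG}{\widehat{\Gamma}}
\newcommand{\ress}{r_{\mathrm{ess}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Discontinuities and essential spectrum]{A short proof that discontinuities cause essential spectrum on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the lower bound of Butterley, Canestrari and Castorrini for the essential spectral radius of the transfer operator of a discontinuous surface map, on Banach spaces embedded in $BV$ or $L^\infty$.
The argument follows a single bump function and makes no use of duality.
Two properties of the discontinuity, taken for granted in the original proof, are stated as assumptions.
Examples show that the bound is false if either one is omitted.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
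\label{sec:intro}

The precision with which the eigenvalues of a transfer operator describe correlations is limited by the essential spectral radius, and this radius depends on the Banach space.
For smooth expanding maps it can be made arbitrarily small by working with sufficiently regular observables~\cite{CI91,GL03}.
A discontinuous map leaves less freedom.
An invariant space which contains the smooth functions must also contain their images, and these have jumps.

For interval maps, Keller~\cite{Keller84} determined the essential spectral radius on $BV$.
Butterley, Canestrari and Jain~\cite{BCJ} later showed that a discontinuity with an infinite orbit gives a lower bound on every space which contains the piecewise smooth functions and embeds in $L^\infty$.
Butterley, Canestrari and Castorrini~\cite{BCC} carried this over to surfaces, and their main theorem is our subject.
Lower bounds of a different origin, for spaces containing the indicator functions of intervals, are due to Butterley and Smania~\cite{BS}.

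The proof in~\cite{BCC} works in the dual.
It describes the span of all iterates of all smooth functions, and builds on it a sequence of functionals which are shifted by the transfer operator $\cL$.
These are summed to give eigenvectors for the adjoint of a rank-one perturbation of $\cL$.
The result is then transferred from a completion of the span to the given space.

We replace all of this by two observations.
If the essential spectral radius is smaller than $\rho$, then there are monic polynomials $q_k$ of degree $k$ with $\norm{q_k(\cL)} \le C\rho^k$.
On the other hand, for smooth $h$, the function $\cL^k h$ has a jump along a curve $\gamma_k$ where $h, \cL h, \dots, \cL^{k-1}h$ have none.
The lower order terms cannot cancel this jump, so $q_k(\cL)h$ cannot be small.
The ideas of tracking jumps, starting from a bump function and integrating along $\gamma_k$ come from~\cite{BCJ,BCC}.
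Measuring an operator by its monic polynomials goes back to the capacity of Halmos~\cite{Halmos}.

The statement needs a correction.
\emph{As printed, Theorem~1 of~\cite{BCC} is false}, because jumps which arrive on the same curve from opposite sides may cancel.
Its proof excludes this tacitly in two places, and we record what is used there as assumptions \ref{it:A4} and \ref{it:A5}.
Under them we prove all the bounds of~\cite{BCC}, with the same constants and for the same Banach spaces (Theorem~\ref{thm:main}).
We also show that neither assumption can be omitted (Theorem~\ref{thm:examples}).
The counterexamples play no role in the proof of Theorem~\ref{thm:main}.
They suggest the following problem.

\begin{question}[cancelling jumps]
For a piecewise $\cC^\infty$ expanding surface map, is the smallest essential spectral radius attainable on subspaces of $BV$ determined by the rate at which jumps decay once cancellations are taken into account?
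For a result in this direction on the interval see~\cite[Theorem~3]{BCJ}.
\end{question}

The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:discuss} locates the two assumptions in the original argument.
Sections~\ref{sec:abstract} and~\ref{sec:jumps} prove the two observations above.
The counterexamples are in Section~\ref{sec:examples}.

\section{Settings and results}
\label{sec:results}

We use the setting of~\cite{BCC}.
Let $\cM$ be a compact connected smooth Riemannian surface, and let $\Gamma \subset \cM$ be a finite union of $\cC^1$ curves of finite length, with finitely many intersections.
Cutting $\cM$ along $\Gamma$ gives a compact surface $M$ with boundary and a projection $\iota : M \to \cM$, which identifies the interior of $M$ with $\cM \setminus \Gamma$.
Let $\sigma \subset \partial M$ be the finite set lying over the intersections and end points of the curves.
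Each $x \in \partial M \setminus \sigma$ has a \emph{twin} $x' \ne x$ on the other side of the cut, with $\iota x' = \iota x$.
We write $T_x^+$ for the half-plane of vectors at $x$ which point into $M$.

Let $\cF : \cM \to \cM$ be \emph{piecewise non-singular}: its restriction to $\cM \setminus \Gamma$ extends to a $\cC^1$ map $F : M \to \cM$ whose determinant is bounded away from zero.
On $\Gamma$ it takes one of its one-sided values.
The \emph{weight} is a continuous function $\varphi : M \to \bC \setminus \{0\}$.\footnote{One-sided values of $\cF$ and $\varphi$ on $\Gamma$ are used in the same way in~\cite{BCC}. That paper also asks that $\cF$ preserve orientation and that $\varphi$ be $\cC^1$ off $\Gamma$, which we do not need.}
The transfer operator is
\[
    \cL h(y) = \sum_{\cF x = y} \varphi(x) h(x).
\]
For $k \ge 1$ put
\[
    F^k = \cF^{k-1} \circ F, \qquad
    \varphi_k = \prod_{j=0}^{k-1} \varphi \circ F^j, \qquad
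    \Gamma_k = F^k \partial M, \qquad
    \bigG = \bigcup_{k \ge 1} \Gamma_k,
\]
where $F^0$ is the identity.
A set is \emph{null} if its one-dimensional Hausdorff measure $\cH^1$ vanishes, and $A \approxeq B$ means that $A$ and $B$ differ by a null set.
On curves, integrals, the length $\abs{\cdot}$ and the words ``almost every'' refer to $\cH^1$.
The Jacobian of a map $G$ along a curve $\gamma$ is written $\Jac{\gamma}{G}$.

\begin{definition}[proper discontinuity~\cite{BCC}]
A connected $\cC^1$ curve $\gamma \subset \partial M$, with images $\gamma_k = F^k\gamma$, is a \emph{proper discontinuity} if:
\begin{enumerate}[label=(A-\arabic*),start=0]
    \item \label{it:A0} $\cF$ is discontinuous at every point of $\iota\gamma$;
    \item \label{it:A1} there are functions $\alpha_k : \gamma_k \to \bC$ with $\alpha_1 \equiv 1$ and, almost everywhere on $\gamma_k$,
    $\alpha_{k+1} \circ \cF = \alpha_k \, \varphi^{-1} \Jac{\gamma_k}{\cF}^{-1}$;
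    \item \label{it:A2} $\gamma_k \cap \Gamma_1$ is null for $k \ge 2$;
    \item \label{it:A3} $\cF^{-1}\gamma_{k+1} \cap \bigG \approxeq \gamma_k$ for $k \ge 1$.
\end{enumerate}
\end{definition}

\begin{definition}[coherence]
A proper discontinuity is \emph{coherent} if:
\begin{enumerate}[label=(A-\arabic*),start=4]
    \item \label{it:A4} $Fx' \notin \overline{\gamma_1}$ for some $x \in \gamma \setminus \sigma$;
    \item \label{it:A5} for each $k$ and almost every $y \in \gamma_k$, the half-plane $DF^k(x)\,T_x^+$ is the same for all $x \in \gamma$ with $F^k x = y$.
\end{enumerate}
\end{definition}

Let\footnote{The map $F^k$ is $\cC^1$ near almost every point of $\gamma$, by Lemmas~\ref{lem:new} and~\ref{lem:local}. Plain infima are used in~\cite{BCC}, and these can only give smaller constants.}
\[
    a_k = \essinf_{\gamma}\, \abs{\varphi_k} \Jac{\gamma}{F^k}, \qquad
    b_k = \essinf_{\gamma}\, \abs{\varphi_k}.
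\]
The constants of~\cite{BCC} are
\[
    \Lambda_{BV} = \liminf_{k\to\infty} a_k^{1/k}, \qquad
    \Lambda_{L^\infty} = \max\Big\{ \liminf_{k\to\infty} b_k^{1/k},\ \liminf_{k\to\infty} \big(a_k / \abs{\gamma_{k+1}}\big)^{1/k} \Big\}.
\]
The essential spectral radius $\ress(L)$ of a bounded operator $L$ is the infimum of those $\rho > 0$ for which the spectrum in $\{\abs{z} \ge \rho\}$ consists of finitely many eigenvalues with spectral projections of finite rank.
The letters $c$ and $C$ denote positive constants independent of $k$.

\begin{theorem}
\label{thm:main}
Let $\cF$ have a coherent proper discontinuity $\gamma$, and let $\fB \supset \cC^\infty(\cM)$ be a Banach space on which $\cL$ acts as a bounded operator.
Then, on $\fB$,
\[
    \begin{aligned}
        \ress(\cL) &\ge \Lambda_{BV} && \text{if } \norm{\cdot}_{BV} \le \norm{\cdot}_{\fB}, \\
        \ress(\cL) &\ge \Lambda_{L^\infty} && \text{if } \norm{\cdot}_{L^\infty} \le \norm{\cdot}_{\fB}.
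    \end{aligned}
\]
\end{theorem}

\begin{theorem}
\label{thm:examples}
Both conclusions of Theorem~\ref{thm:main} become false if either \ref{it:A4} or \ref{it:A5} is omitted.
This happens already for orientation preserving, piecewise affine maps of a torus with constant weight.
\end{theorem}

Theorem~\ref{thm:main} is obtained by comparing an upper and a lower bound for monic polynomials of $\cL$.
The upper bound is a standard consequence of the spectral decomposition, and is proved in Section~\ref{sec:abstract}.

\begin{proposition}
\label{prop:upper}
Let $L$ be a bounded operator on a Banach space and let $\rho > \ress(L)$.
For all large $k$ there is a monic polynomial $q_k$ of degree $k$ with $\norm{q_k(L)} \le C\rho^k$.
\end{proposition}

The lower bound does not involve $\fB$, and is proved in Section~\ref{sec:jumps}.

\begin{proposition}
\label{prop:lower}
Let $\gamma$ be a coherent proper discontinuity.
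There are $h \in \cC^\infty(\cM)$ and $c > 0$ such that, for every $k \ge 1$ and every monic polynomial $q$ of degree $k$,
\[
    \norm{q(\cL)h}_{BV} \ge c\, a_k, \qquad
    \norm{q(\cL)h}_{L^\infty} \ge c \max\big\{ b_k,\ a_k/\abs{\gamma_k} \big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho > \ress(\cL)$ and take $q_k$ and $h$ from the two propositions, so that $\norm{q_k(\cL)h}_{\fB} \le C\rho^k$.
In the $BV$ case this gives $a_k \le C\rho^k$, and so $\Lambda_{BV} \le \rho$.
In the $L^\infty$ case it gives $b_k \le C\rho^k$ and $a_{k+1}/\abs{\gamma_{k+1}} \le C\rho^{k+1}$.
Moreover $a_k \le C a_{k+1}$, since $\varphi^{-1}$ and $(DF)^{-1}$ are bounded.
Hence $\Lambda_{L^\infty} \le \rho$.
Now let $\rho$ decrease to $\ress(\cL)$.
\end{proof}

\begin{remark}[by-products]
The proof allows $\limsup$ in place of $\liminf$ in the constants.
It uses \ref{it:A1} only to control the argument of $\varphi_k$, so this assumption is superfluous for positive weights.
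It does not give the additional observation in~\cite{BCC} that the filled-in spectrum contains a whole disc.
\end{remark}

\section{Discussion of the coherence assumptions}
\label{sec:discuss}

Both assumptions enter~\cite{BCC} in Section~5, where the functionals are constructed.

\subsection*{Assumption \ref{it:A4}}

The construction needs a smooth $h$ such that the jump of $\cL h$ has non-zero integral over $\gamma_1$.
A bump function at a point of $\iota\gamma$ is chosen, on the grounds that for small support only one side of $\Gamma$ contributes to this jump.
However \ref{it:A0} says only that $Fx' \ne Fx$, and $Fx'$ may be another point of $\gamma_1$.
Assumption \ref{it:A4} says that there is a place where this does not happen.
The issue is absent from~\cite{BCJ}, whose spaces contain functions which vanish on just one side of a discontinuity.

\subsection*{Assumption \ref{it:A5}}

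The functionals measure the jump at $y \in \gamma_k$ in the direction $DF^k(x)v(x)$, where $v$ is the inward normal and $x \in \gamma$ satisfies $F^k x = y$.
There may be several such $x$.
The corresponding arcs are mutually tangent at almost every $y$, because transversal intersections are isolated, but their sides need not agree.
Thus \ref{it:A5} is exactly the condition for the sign of the jump, and hence the functionals, to be well defined.

\medskip

The three families of examples in~\cite[\S6]{BCC} are coherent.
In each of them $\gamma_1$ is compact and disjoint from the image of the other side of the cut, which gives \ref{it:A4}.
In the first family $\gamma$ is straight and $DF^k$ is constant.
In the other two, $\gamma$ and $\gamma_k$ are vertical and the first component of $F^k$ near $\gamma$ depends only on the first coordinate.
Either way \ref{it:A5} holds.

\section{Essential spectrum: monic polynomials}
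\label{sec:abstract}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $\rho > \ress(L)$, the space is a direct sum $Y \oplus Z$ of closed invariant subspaces, where $d = \dim Y$ is finite and $L|_Z$ has spectral radius smaller than $\rho$.
Let $p$ be the characteristic polynomial of $L|_Y$, with $p = 1$ if $d = 0$.
Then $p(L)$ vanishes on $Y$, so its range lies in $Z$.
For $k \ge d$ the polynomial $q_k(z) = z^{k-d}p(z)$ therefore satisfies
\[
    \norm{q_k(L)} \le \norm{(L|_Z)^{k-d}} \, \norm{p(L)} \le C\rho^k. \qedhere
\]
\end{proof}

\section{Jumps}
\label{sec:jumps}

In this section we prove Proposition~\ref{prop:lower}.
Suppose that, in a chart centred at $y$, the functions $z \mapsto u(\epsilon z)$ converge in $L^1_{\mathrm{loc}}$, as $\epsilon \downarrow 0$, to a function with constant values $u^+$ and $u^-$ on two complementary half-planes.
We then put $Ju(y) = \abs{u^+ - u^-}$, and otherwise $Ju(y) = 0$.
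We have
\begin{equation}
    \label{eq:norms}
    Ju \le 2\norm{u}_{L^\infty}, \qquad
    \int_{\cM} Ju \, d\cH^1 \le C \norm{u}_{BV},
\end{equation}
with $C$ depending only on $\cM$.
The first inequality is clear.
The second is the standard fact that the total variation of $Du$ dominates its jump part~\cite[Lemma~3.76]{AFP}, applied in a finite atlas.

Away from the finite set $\sigma$, the maps $F$ and $\iota$ are locally bi-Lipschitz.
Hence images and preimages of null sets under $F$ and $\cF$ are null, which we use without further mention.
Fix $k \ge 1$ and call a point $y \in \gamma_k$ \emph{new} if
\[
    y \notin \Gamma_1 \cup \dots \cup \Gamma_{k-1}
    \qquad \text{and} \qquad
    \cF^{-(k-1)}y \cap \Gamma_1 \subset \gamma_1 \setminus F\sigma.
\]

\begin{lemma}
\label{lem:new}
Almost every point of $\gamma_k$ is new.
\end{lemma}

\begin{proof}
Since $\cF\bigG \subset \bigG$, induction on $j$ using \ref{it:A3} gives, up to a null set,
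\[
    \cF^{-j}\gamma_k \cap \bigG \subset \gamma_{k-j}, \qquad 0 \le j \le k-1.
\]
Intersect both sides with $\Gamma_1$.
For $j \le k-2$, \ref{it:A2} shows that $\cF^{-j}\gamma_k \cap \Gamma_1$ is null, and hence so is its image $\gamma_k \cap \Gamma_{j+1}$ under $\cF^j$.
For $j = k-1$ we get the second condition, for all $y$ outside the image of a null set.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $y \in \gamma_k$ be new.
There are finitely many $x \in \partial M$ with $F^k x = y$.
Each of them satisfies $Fx \in \gamma_1$, and $F^k$ maps a neighbourhood of $x$ diffeomorphically onto a $\cC^1$ half-disc $D_x$.
If $h$ is smooth and $q$ is monic of degree $k$ then, Lebesgue almost everywhere near $y$,
\begin{equation}
    \label{eq:local}
    q(\cL)h = f + \sum_{x \in \partial M,\ F^k x = y} f_x \, \mathbf{1}_{D_x},
\end{equation}
where $f$ and the $f_x$ are continuous and $f_x(y) = \varphi_k(x)\, h(\iota x)$.
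\end{lemma}

\begin{proof}
Let $z \notin F\sigma$.
By the inverse function theorem and the compactness of $M$, the set $F^{-1}z$ is finite, its points have disjoint neighbourhoods $V_x \subset M$ on which $F$ is a diffeomorphism, and these contain all preimages of points close to $z$.
So, almost everywhere near $z$,
\begin{equation}
    \label{eq:one-step}
    \cL u = \sum_{Fx = z} \mathbf{1}_{FV_x} \cdot (\varphi \cdot u \circ \iota) \circ (F|_{V_x})^{-1}.
\end{equation}
Here $FV_x$ is a half-disc if $x \in \partial M$, and a full neighbourhood of $z$ otherwise.

As $y$ is new, no point of $\cF^{-i}y$ lies in $\Gamma_1$ when $i \le k-2$, so only full neighbourhoods occur at these points.
Iterating \eqref{eq:one-step}, we find that near $y$
\[
    \cL^j u = \sum_{\cF^j z = y} (\varphi_j u) \circ g_z, \qquad 0 \le j \le k-1,
\]
where $\varphi_0 = 1$, the map $g_z$ is the $\cC^1$ local inverse of $\cF^j$ which sends $y$ to $z$, and $\varphi_j$ is continuous near $z$.
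Taking $u = h$ shows that the lower order terms of $q(\cL)h$ are continuous near $y$.

For the leading term take $j = k-1$ and $u = \cL h$.
Since $y$ is new, each $z$ in the sum lies either outside $\Gamma_1$ or in $\gamma_1 \setminus F\sigma$, so we may expand $\cL h$ near $z$ by \eqref{eq:one-step}.
The terms with $x \notin \partial M$ are continuous.
The others have $Fx = z \in \gamma_1$ and form the sum in \eqref{eq:local}, with $D_x = F^k V_x$ for $V_x$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The condition in \ref{it:A4} is open, so it holds at some $x_0$ in the interior of $\gamma$.
Choose a neighbourhood $W$ of $\iota x_0$ so small that $\partial M \cap \iota^{-1}W$ consists of an arc $\delta \subset \gamma$ and its twin $\delta'$, with
\[
    F\delta' \cap \gamma_1 = \emptyset, \qquad
    \abs{\arg(\varphi/\varphi(x_0))} \le \pi/3 \quad \text{on } \delta.
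\]
Let $h \ge 0$ be smooth, supported in $W$ and equal to $1$ near $\iota x_0$.

Put $u = q(\cL)h$ and let $y \in \gamma_k$ be new.
A term of \eqref{eq:local} with $f_x(y) \ne 0$ has $x \in \delta \cup \delta'$ and $Fx \in \gamma_1$, so $x \in \delta$.
By \ref{it:A5}, for almost every $y$ the half-discs of these terms all have the same tangent half-plane at $y$.
Therefore
\[
    Ju(y) = \Big| \sum_{x \in \delta,\ F^k x = y} \varphi_k(x)\, h(\iota x) \Big|.
\]
Iterating \ref{it:A1} shows that $\alpha_k(F^k x)\,\varphi_k(x)/\varphi(x)$ is positive for almost every $x \in \gamma$.
So, for almost every $y \in \gamma_k$, the terms of the sum lie within an angle $\pi/3$ of $\varphi(x_0)/\alpha_k(y)$, and
\begin{equation}
    \label{eq:key}
    Ju(y) \ge \frac12 \sum_{x \in \delta,\ F^k x = y} \abs{\varphi_k(x)}\, h(\iota x).
\end{equation}
Evaluate this at the image of a typical point of $\delta$ near $x_0$, and also integrate it using the change of variables $y = F^k x$.
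The results are
\[
    \esssup_{\gamma_k} Ju \ge \frac{b_k}{2}, \qquad
    \int_{\gamma_k} Ju \ge \frac12 \int_{\delta} \abs{\varphi_k} \Jac{\gamma}{F^k}\, h \circ \iota \ge \frac{a_k}{2} \int_\delta h \circ \iota.
\]
By \eqref{eq:norms}, the supremum is at most $2\norm{u}_{L^\infty}$, and the integral is at most both $C\norm{u}_{BV}$ and $2\abs{\gamma_k}\norm{u}_{L^\infty}$.
This gives all three bounds.
\end{proof}

\begin{remark}[non-zero mean jump]
Given \ref{it:A5}, the argument of~\cite{BCC} needs from \ref{it:A4} only a smooth $h$ for which the signed jump $\psi_1$ of $\cL h$ has non-zero integral over $\gamma_1$.
That is enough here as well, so no case within reach of the original argument is lost.
Indeed, by Lemma~\ref{lem:local} and \ref{it:A5}, the signed jump of $q(\cL)h$ at almost every $y \in \gamma_k$ is
\[
    \psi_k(y) = \sum_{z \in \gamma_1,\ \cF^{k-1}z = y} \varphi_{k-1}(z)\,\psi_1(z).
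\]
As in~\cite{BCC}, \ref{it:A1} and a change of variables give
\[
    \int_{\gamma_k} \alpha_k \psi_k = \int_{\gamma_1} \psi_1 \ne 0, \qquad
    \esssup_{\gamma_k} \abs{\alpha_k} \le \frac{C}{a_k}, \qquad
    \int_{\gamma_k} \abs{\alpha_k} \le \frac{C}{b_k}.
\]
Hence $\int_{\gamma_k} \abs{\psi_k} \ge c\,a_k$ and $\esssup_{\gamma_k} \abs{\psi_k} \ge c\,b_k$, and we conclude as before.
\end{remark}

\begin{remark}[injective case]
If $\cF$ is injective on each $\gamma_k$ outside a null set, then \ref{it:A0}--\ref{it:A3} alone suffice.
By \ref{it:A0} we may choose $\delta$ so that $F$ is injective on $\delta \cup \delta'$.
Then \eqref{eq:local} has a single term with $x \in \delta \cup \delta'$ at almost every $y \in F^k\delta$, and \eqref{eq:key} follows.
\end{remark}

\section{Examples}
\label{sec:examples}

We now prove Theorem~\ref{thm:examples}.
In both examples $\varphi \equiv 1/4$ and almost every point has four preimages, so $\cL$ is bounded on $L^\infty$.
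In both, $\Lambda_{BV} = \Lambda_{L^\infty} = 1/2$, while the following lemma supplies a space on which $\ress(\cL) \le 1/4$.

\begin{lemma}
\label{lem:space}
Let $X \supset \cC^\infty(\cM)$ be a Banach space of functions, $Q$ a bounded operator on $X$, and $\Pi$ a bounded finite rank operator on $L^\infty$ with range in $X$.
Let $U_k : X \to BV \cap L^\infty$, $k \ge 0$, be linear maps, with $U_0$ the inclusion.
Suppose that, for all $k \ge 0$ and $n \ge 1$,
\[
    \begin{gathered}
        \cL U_k = U_{k+1}Q, \qquad \Pi U_k = U_k \Pi = \Pi, \\
        \norm{U_k} \le C(k+1), \qquad \norm{Q^n - \Pi}_{X \to X} \le C4^{-n}.
    \end{gathered}
\]
Then there is a Banach space $\fB \supset \cC^\infty(\cM)$, whose norm dominates those of $BV$ and $L^\infty$, on which $\cL$ is bounded and $\ress(\cL) \le 1/4$.
\end{lemma}

\begin{proof}
Let $\fB$ consist of the sums $u = \sum_{k \ge 0} U_k f_k$ with $\sum_k (k+1)\norm{f_k}_X$ finite, normed by the infimum of this quantity over all representations.
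It is the quotient of a weighted $\ell^1$ space by the kernel of a bounded map into $BV \cap L^\infty$.
It is therefore complete and, after rescaling, its norm dominates both norms.
It contains $X$, and
\[
    (\cL^n - \Pi)u = \sum_{k \ge 0} U_{k+n}(Q^n - \Pi)f_k,
\]
so $\norm{\cL^n - \Pi}_{\fB \to \fB} \le C(n+1)4^{-n}$.
We conclude by Nussbaum's formula~\cite{Nussbaum}, which states that $\ress(L) = \lim_n \inf_K \norm{L^n - K}^{1/n}$, with $K$ ranging over the compact operators.
\end{proof}

\subsection{A discontinuity which slides along itself}

Let $\cM = \bT^2$ and $E(x,y) = (2x,2y)$, and fix an irrational $\theta \in (0,1)$.
Let $S(x,y) = (x, y + \tfrac12)$ for $x \in [0,\theta)$, and let $S$ be the identity elsewhere.
Put $\cF = S \circ E$, so that $\Gamma = E^{-1}(\{0,\theta\} \times \bT^1)$.
Let $\gamma$ be the left side of the circle $\{\theta/2\} \times \bT^1$.
Then
\[
    \gamma_k = \{2^{k-1}\theta\} \times \bT^1, \qquad
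    \Gamma_1 = \{0,\theta\} \times \bT^1, \qquad
    \bigG = (\{0\} \times \bT^1) \cup \bigcup_{k \ge 1} \gamma_k.
\]
The two one-sided limits of $\cF$ on $\iota\gamma$ differ by $(0,\tfrac12)$, which gives \ref{it:A0}, and \ref{it:A1} holds with $\alpha_k = 2^{k-1}$.
Irrationality of $\theta$ gives \ref{it:A2} and \ref{it:A3}, and \ref{it:A5} holds because $DF = 2\,\mathrm{Id}$.
Only \ref{it:A4} fails, since both sides of the cut are mapped onto $\gamma_1$.
As $a_k = 2^{-k}$, $b_k = 4^{-k}$ and $\abs{\gamma_k} = 1$, we have $\Lambda_{BV} = \Lambda_{L^\infty} = 1/2$.

Let $X = \cC^2(\bT^2)$, let $Q$ be the transfer operator of $E$ with weight $1/4$, and let $\Pi f = \int f$.
For $k \ge 1$ let $U_k f = Uf = f \circ S^{-1}$, which is $\cC^1$ on each of two strips.
Then $\cL = UQ$, and $QU = Q$ because $E \circ S = E$.
Hence $\cL U_k = U_{k+1}Q$.
The operator $Q$ preserves the mean and satisfies $\norm{D^2 Qf}_{L^\infty} \le \frac14 \norm{D^2 f}_{L^\infty}$.
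On the torus $\norm{f - \Pi f}_{\cC^2} \le C\norm{D^2 f}_{L^\infty}$, so $\norm{Q^n - \Pi} \le C4^{-n}$.
Since $S$ preserves area, Lemma~\ref{lem:space} applies, and \ref{it:A4} cannot be omitted.

\subsection{A discontinuity which is folded}

Let $\cM = (\bR/2\bZ) \times (\bR/\bZ)$, regarded as two unit squares $R_0$ and $R_1$ side by side.
In each square use coordinates $(x,y) \in [0,1)^2$, and define maps of that square to itself by
\[
    E(x,y) = \pm(2x,2y) \bmod 1, \qquad H(x,y) = (x+y, y) \bmod 1,
\]
with the sign $+$ for $y < \frac12$ and $-$ otherwise.
Let $\Gamma$ consist of the edges of the squares and the lines $y = \frac12$ and $x + y \in \frac12\bZ$.
Off $\Gamma$, put $\cF = H \circ E = E \circ H$.
This map has determinant $4$.

Let $\gamma$ be the inner side of the segment $\{0\} \times (0,\frac12)$ in $R_0$.
Up to finitely many points, $\gamma_k$ is the line $\{x = ky \bmod 1\}$ in $R_0$, which has direction $(k,1)$.
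The twin of $\gamma$ is mapped to the diagonal of $R_1$, so \ref{it:A0} and \ref{it:A4} hold.
The Jacobian of $\cF$ is constant along each $\gamma_k$, which gives \ref{it:A1}.
The set $\Gamma_1$ consists of the edges and the lines $\{x = y\}$, and $\bigG$ consists of the edges and the lines $\{x = jy \bmod 1\}$, $j \ge 1$, in both squares.
Also $\cF^{-1}\gamma_{k+1}$ is, up to a null set, a union of segments in $R_0$ with direction $(k,1)$.
Comparing directions gives \ref{it:A2} and \ref{it:A3}.
Only \ref{it:A5} fails, since the two halves of $\gamma_k$ both cover $\gamma_{k+1}$, with opposite sides.
Here $\abs{\gamma_k} = \sqrt{1+k^2}$, $a_k = 2^{-k}\sqrt{1+k^2}$ and $b_k = 4^{-k}$, so again $\Lambda_{BV} = \Lambda_{L^\infty} = 1/2$.

Let $X$ be the space of functions which are $\cC^2$ on each closed square, and let $\Pi$ take the mean over each square.
Put $U_k f = f \circ H^{-k}$.
This function has gradient at most $C(k+1)\norm{f}_X$ away from lines of total length at most $C(k+1)$, so $\norm{U_k} \le C(k+1)$.
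Let $Q$ be the transfer operator of $E$ with weight $1/4$.
Then $\cL U_k = U_{k+1}Q$ because $E$ and $H$ commute, and $\Pi U_k = U_k \Pi = \Pi$ because $H$ preserves area in each square.
Writing $w_i = (\frac{x+i}{2}, \frac{y}{2})$ and $w_i^* = (1,1) - w_i$, we have
\[
    \begin{aligned}
        Qf(x,y) &= \frac14 \sum_{i=0,1} \big( f(w_i) + f(w_i^*) \big), \\
        DQf(x,y) &= \frac18 \sum_{i=0,1} \big( Df(w_i) - Df(w_i^*) \big).
    \end{aligned}
\]
Hence $\norm{D^2 Qf}_{L^\infty} \le \frac14\norm{D^2 f}_{L^\infty}$ and, by the mean value theorem, $\norm{DQf}_{L^\infty} \le C\norm{D^2 f}_{L^\infty}$.
Since $Q$ preserves the mean over each square, $\norm{Q^n - \Pi} \le C4^{-n}$.
Lemma~\ref{lem:space} applies, and \ref{it:A5} cannot be omitted.
This completes the proof of Theorem~\ref{thm:examples}. \qed

\begin{thebibliography}{9}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
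\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{BCC}
O.~Butterley, G.~Canestrari and R.~Castorrini,
\emph{Discontinuities cause essential spectrum on surfaces},
arXiv:2306.00484. All references are to the arXiv text.

\bibitem{BCJ}
O.~Butterley, G.~Canestrari and S.~Jain,
\emph{Discontinuities cause essential spectrum},
Comm. Math. Phys. \textbf{398} (2023), 627--653; arXiv:2205.12607.

\bibitem{BS}
O.~Butterley and D.~Smania,
\emph{Discontinuous observables as an obstruction for small essential spectral radius},
arXiv:2506.07613.

\bibitem{CI91}
P.~Collet and S.~Isola,
\emph{On the essential spectrum of the transfer operator for expanding Markov maps},
Comm. Math. Phys. \textbf{139} (1991), 551--557.

\bibitem{GL03}
V.~M.~Gundlach and Y.~Latushkin,
\emph{A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and H\"older spaces},
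Ergodic Theory Dynam. Systems \textbf{23} (2003), 175--191.

\bibitem{Halmos}
P.~R.~Halmos,
\emph{Capacity in Banach algebras},
Indiana Univ. Math. J. \textbf{20} (1971), 855--863.

\bibitem{Keller84}
G.~Keller,
\emph{On the rate of convergence to equilibrium in one-dimensional systems},
Comm. Math. Phys. \textbf{96} (1984), 181--193.

\bibitem{Nussbaum}
R.~D.~Nussbaum,
\emph{The radius of the essential spectrum},
Duke Math. J. \textbf{37} (1970), 473--478.

\end{thebibliography}

\end{document}
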